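# The moduli stack of Weierstrass fibrations over $\mathbb P^1$ via leading coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Park and Schmitt on the stack $\mathcal W_n$ of Weierstrass fibrations over an unparameterized projective line. Separatedness, the Deligne–Mumford property and tameness are all read off from the first and last nonzero coefficients of $(A^3,B^2)$. The motive $\mathbb L^{10n-2}$ comes from a single step of Euclid's algorithm. One clause of the original statement is false in some positive characteristics, and we replace it by a necessary and sufficient condition. We also prove the formula for the motive when $n$ is even.

## 1. Introduction

Fix $n\ge1$ and a field $K$ of characteristic $p\ne2,3$. We allow $p=0$, and "$p$ divides $m$" means that $m=0$ in $K$.

A *Weierstrass curve* over a scheme $T$ is a flat, proper, finitely presented morphism $f:\mathcal X\to T$ whose geometric fibres are integral curves of arithmetic genus one, together with a section in the smooth locus. Put $\mathcal L=(R^1f_*\mathcal O_{\mathcal X})^\vee$.

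An object of $\mathcal W_n$ over a $K$-scheme $S$ is a smooth proper morphism $P\to S$ with geometric fibres $\mathbb P^1$, together with a Weierstrass curve over $P$. Over each geometric point of $S$, we require that the generic fibre of $f$ is smooth and that $\deg\mathcal L=n$. Fixing $P=\mathbb P^1_S$ defines $\mathcal W_n^{\mathbb P^1}$. The substack $\mathcal W_{\min,n}$ consists of the minimal Weierstrass models. The substack $\mathcal W_{\mathrm{sf},n}$ consists of the *stable* fibrations, those without cuspidal fibres.

Let $V_d$ be the space of forms of degree $d$ in $X,Y$. We also view its elements as polynomials of degree at most $d$ in $t=X/Y$. Put
$$V=V_{4n}\oplus V_{6n},\qquad \mathcal P(V)=[(V\setminus0)/\mathbb G_m],$$
where $\mathbb G_m$ acts with weights $4$ and $6$.

**Theorem A.**

(a) *We have $\mathcal W_n\cong[\mathcal W_n^{\mathbb P^1}/\mathrm{PGL}_2]$, and this is the open substack of $[\mathcal P(V)/\mathrm{PGL}_2]$ of pairs $(A,B)$ with $4A^3+27B^2\neq0$. It is a smooth irreducible algebraic stack of finite type with affine diagonal.*

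(b) *Consider either of the cases*

- *$\mathcal W=\mathcal W_{\mathrm{sf},n}$ with $n\ge1$, and $M=\{0\}$;*
- *$\mathcal W=\mathcal W_{\min,n}$ with $n\ge2$, and $M=\{0\}\cup\{2,3,4,\dots,20\}$.*

*Then $\mathcal W$ is separated, and the following are equivalent:*

1. *$p$ divides none of the integers $12n-m$ with $m\in M$;*
2. *$\mathcal W$ is a tame Deligne–Mumford stack;*
3. *$\mathcal W$ is a Deligne–Mumford stack.*

Write $\{\mathcal Z\}$ for the class of $\mathcal Z$ in the Grothendieck ring $K_0(\mathrm{Stck}_K)$, put $\mathbb L=\{\mathbb A^1\}$, and write $\#_q$ for the weighted point count over $\mathbb F_q$.

**Theorem B.** *For every $n\geq1$,*
$$\{\mathcal W_{\mathrm{sf},n}\}=\mathbb L^{10n-2},\qquad \{[\mathcal P(V)/\mathrm{PGL}_2]\}=\frac{\mathbb L^{10n+2}-1}{\mathbb L(\mathbb L-1)(\mathbb L^2-1)}.$$
*Consequently, for $K=\mathbb F_q$,*
$$q^{10n-2}=\#_q\mathcal W_{\mathrm{sf},n}\le\#_q\mathcal W_{\min,n}\le\#_q\mathcal W_n\le\frac{q^{10n+2}-1}{q(q-1)(q^2-1)},$$
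*and the upper bound is $q^{10n-2}+q^{10n-3}+2q^{10n-4}+2q^{10n-5}+O(q^{10n-6})$.*

### Relation to the statements of Park and Schmitt

Main Theorem 1.3 of [PS] is Theorem B for odd $n$. Main Theorem 1.2 of [PS] consists of Theorem A(a) and two assertions about the stacks in (b): they are separated and Deligne–Mumford if $p\nmid n$, and they are tame if $p=0$ or $p>12n$.

Theorem A contains all of this except the clause that $\mathcal W_{\min,n}$ is Deligne–Mumford whenever $p\nmid n$. **That clause is false.** Take $n=2$, $p=7$ and
$$y^2=x^3+t^7x+1,\qquad\text{that is,}\qquad (A,B)=(X^7Y,\;Y^{12}).$$
The only common zero of $A$ and $B$ is a simple zero of $A$, so the fibration is minimal. Its automorphism group scheme contains the nonreduced group $\mu_7$, acting by $t\mapsto\zeta t$. The argument in [PS] deduces the clause from their Theorem 1.4(b), which covers the minimal locus only for $p=0$ or $p>12n$. Condition (1) is the exact replacement.

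### Previous proofs and what is new

*The presentation.* Miranda [Mi1] constructed the coarse moduli spaces. The most direct proof of (a) that I know is that of Canning, Di Lorenzo and Inchiostro [CDI, §2], following Arsie and Vistoli [AV]. Section 2 recalls it, with no claim of novelty.

*The geometry.* In [PS], separatedness is deduced from geometric invariant theory on the coarse space of $\mathcal P(V)$. Stabilizers are controlled by classifying constant rational maps to weighted projective stacks, by studying fibres of the nonconstant ones, and by an appendix on stabilizers of fat points. Section 3 replaces all of this by one observation about two coefficients, combined with the Smith and Jordan forms of a $2\times2$ matrix. It also gives tameness in the optimal range. Diagonalizing over a valuation ring is the classical idea behind the Hilbert–Mumford criterion [GIT, Ch. 2], but we use no result of invariant theory.

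*The motive.* For odd $n$, [PS] reduces to a $\mathrm{GL}_2$-quotient, as we do, and then quotes the class of a Hom stack. That class was computed by Han and Park [HP], following Farb and Wolfson [FW], by stratifying by degrees and solving a recursion over all degrees of the greatest common divisor. In positive characteristic, Park and Spink [PSp] justify the recursion by a further stratification according to complete runs of Euclid's algorithm. Section 4 replaces this chain by a two-term induction, valid over any field. For the use of Euclid's algorithm to count coprime pairs, see also Benjamin and Bennett [BB].

Sections 2–4 prove everything in the two main theorems of [PS] apart from the false clause. Sections 5 and 6 are additions: the necessity of (1), and the case of even $n$, which is left open in [PS, Question 3.7]. To my knowledge, the exact criterion and the even case are new.

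### Standard facts used

**(W) Weierstrass normal form** ([De, §§1–2], [Mi2, II.5 and III.3]). Over a $\mathbb Z[1/6]$-scheme, the equation $y^2=x^3+Ax+B$ gives an equivalence, compatible with base change, between Weierstrass curves and triples $(\mathcal L,A,B)$. Here $\mathcal L$ is a line bundle, $A\in H^0(\mathcal L^4)$ and $B\in H^0(\mathcal L^6)$. A fibre is singular exactly where $4A^3+27B^2$ vanishes, and cuspidal exactly where $A=B=0$. A fibration over a smooth curve is minimal exactly when no geometric point has both $\operatorname{ord}A\ge4$ and $\operatorname{ord}B\ge6$.

**(Q) Quotient stacks.** Let a smooth affine group $G$ act on a variety $Z$. Then $[Z/G]$ is algebraic of finite type with affine diagonal. It is separated if and only if the action map $Z\times G\to Z\times Z$ is proper. It is Deligne–Mumford if and only if all geometric stabilizers are étale [Ol, §8.3]. If both hold, it is tame if and only if $p$ divides the order of no stabilizer [AOV, Theorem 3.2]. For a central subgroup $\mathbb G_m\subset G$, we have $[Z/G]=[[Z/\mathbb G_m]/(G/\mathbb G_m)]$ [Ro, Remark 2.4].

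**(K) The Grothendieck ring** ([Ek, §§1–2]). The class $\{\mathrm{GL}_r\}=\prod_{i=0}^{r-1}(\mathbb L^r-\mathbb L^i)$ is invertible, and $\{\mathcal Z'\}=\{\mathrm{GL}_r\}\{\mathcal Z\}$ for every $\mathrm{GL}_r$-torsor $\mathcal Z'\to\mathcal Z$. Over $\mathbb F_q$, the count $\#_q$ is a ring homomorphism.

## 2. The quotient presentation

Let $U\subset V$ be the open set where the form $4A^3+27B^2$ is nonzero. Let $U_{\min}\subset U$ be the set of pairs satisfying the minimality condition in (W). Let $U_{\mathrm{sf}}\subset V$ be the set of pairs with no common zero on $\mathbb P^1$. Both are open, since $\mathbb P^1$ is proper.

If $4A^3=-27B^2$, then every zero of $A$ is a zero of $B$, so $U_{\mathrm{sf}}\subset U$. The pairs $(1,t^{6n})$, $(t,t^{6n})$, $(1,0)$ and $(-3,2)$ show that
$$\emptyset\ne U_{\mathrm{sf}}\subsetneq U_{\min}\subsetneq U\subsetneq V\setminus0 .$$

Let $G=\operatorname{Aut}(\mathbb P^1,\mathcal O(n))$, a central extension of $\mathrm{PGL}_2$ by $\mathbb G_m$. It acts on $V$ on the right by pullback, and $\mathbb G_m$ acts with weights $4$ and $6$. Linear substitution defines a homomorphism $\mathrm{GL}_2\to G$ which induces the identity on $\mathrm{PGL}_2$ and the $n$-th power map on $\mathbb G_m$. It is therefore surjective with kernel $\mu_n$.

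The same reasoning applies to $g\mapsto(\det g)^{(n-1)/2}g$ for odd $n$, and to $g\mapsto((\det g)^{n/2},[g])$ for even $n$. Hence, compatibly with the projections to $\mathrm{PGL}_2$,
$$G=\mathrm{GL}_2/\mu_n\cong\begin{cases}\mathrm{GL}_2&n\text{ odd},\\ \mathbb G_m\times\mathrm{PGL}_2&n\text{ even}.\end{cases}\tag{2.1}$$

**Proof of Theorem A(a).** By (W), an object of $\mathcal W_n(S)$ is a tuple $(P,\mathcal L,A,B)$. Étale locally on $S$, we have $P\cong\mathbb P^1_S$, and then $\mathcal L(-n)$ is pulled back from $S$. So the isomorphisms between $(P,\mathcal L)$ and $(\mathbb P^1,\mathcal O(n))$ form a $G$-torsor over $S$. The pair $(A,B)$ amounts to an equivariant map from this torsor to $U$. Conversely, such a torsor and map give a tuple by descent, which is effective because $\mathcal O(n)$ is ample. Thus
$$\mathcal W_n=[U/G],\qquad \mathcal W_{\min,n}=[U_{\min}/G],\qquad \mathcal W_{\mathrm{sf},n}=[U_{\mathrm{sf}}/G].\tag{2.2}$$

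With $P=\mathbb P^1_S$ fixed, the same argument gives $\mathcal W_n^{\mathbb P^1}=[U/\mathbb G_m]$, on which $G/\mathbb G_m=\mathrm{PGL}_2$ acts by reparameterization. By (Q),
$$[\mathcal W_n^{\mathbb P^1}/\mathrm{PGL}_2]=[U/G]\ \subset\ [(V\setminus0)/G]=[\mathcal P(V)/\mathrm{PGL}_2].$$
The remaining assertions follow from (Q), since $U$ is a nonempty open subset of an affine space. ∎

## 3. Separatedness and stabilizers

Let $U_*$ be $U_{\mathrm{sf}}$ or $U_{\min}$, according to the case of Theorem A(b), and put $N=12n$. To $w=(A,B)$ attach the vector-valued form
$$F_w=(A^3,B^2)=\sum_{i=0}^N f_i\,X^iY^{N-i},$$
in which each coefficient $f_i$ is a pair of scalars. The map $w\mapsto F_w$ commutes with substitution by $\mathrm{GL}_2$.

Let $w$ be a point of $U_*$ over a field. The order of $F_w$ at a point of $\mathbb P^1$ is $\min(3\operatorname{ord}A,\,2\operatorname{ord}B)$. In the stable case this is $0$. In the minimal case it is a multiple of $2$ or $3$ smaller than $12$. So it lies in
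$$E=\{0\},\qquad\text{respectively}\qquad E=\{0,2,3,4,6,8,9,10\}.$$
Applying this at $t=0$ and $t=\infty$ gives the key observation:

> $(\ast)$ *The first and last nonzero coefficients of $F_w$ are $f_e$ and $f_{N-e'}$, for some $e,e'\in E$.*

In both cases $E+E=M$ and $N>\max M$. Hence $e<N-e'$ for all $e,e'\in E$. Condition (1) says exactly that $e\ne N-e'$ in $K$ for all $e,e'\in E$.

**Proof that $\mathcal W$ is separated.** Since $\mathrm{GL}_2\to G$ is surjective, it suffices to show that $\mathrm{GL}_2$ acts properly on $U_*$. We use the valuative criterion. Let $R$ be a discrete valuation ring over $K$ with uniformizer $\pi$. Suppose that $w,w'\in U_*(R)$ and $w'=w\cdot g$ with $g\in\mathrm{GL}_2(\operatorname{Frac}R)$. We must show that $g\in\mathrm{GL}_2(R)$.

By the Smith normal form, after moving $w$ and $w'$ by elements of $\mathrm{GL}_2(R)$, we may assume $g=\operatorname{diag}(\pi^u,\pi^v)$ with $u\ge v$. The coefficients of $F_{w'}$ are then
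$$f'_i=\pi^{\ell(i)}f_i,\qquad \ell(i)=ui+v(N-i).$$
Apply $(\ast)$ to the reductions of $w$ and $w'$. It gives $e,e'\in E$ such that $f_e$ and $f'_{N-e'}$ are nonzero modulo $\pi$. As all coefficients are integral, $\ell(e)\ge0\ge\ell(N-e')$. But $\ell$ is a nondecreasing affine function and $e<N-e'$. So $\ell=0$, and $u=v=0$. ∎

**Proof of (1) ⇒ (2).** Let $w\in U_*(k)$ with $k$ algebraically closed, and let $\Gamma\subset\mathrm{GL}_2$ be its stabilizer. It is affine, and proper by the preceding proof, hence finite. The stabilizer in $G$ is $\Gamma/\mu_n$. By (Q), it suffices to show that $\operatorname{Lie}\Gamma=0$ and, if $p>0$, that $\Gamma(k)$ has no element of order $p$.

Moving $w$ in its orbit, we may put any one given matrix in Jordan form. Having done so, write $f(t)=F_w(t,1)$, take $e,e'$ from $(\ast)$, and put $d=N-e'=\deg f$. By (1), and because $0\in E$, the integers $d-e$, $d$ and $N$ are nonzero in $k$.

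- Suppose $\operatorname{diag}(u,v)\in\operatorname{Lie}\Gamma$. It multiplies $f_i$ by $ui+v(N-i)$, so this affine function of $i$ vanishes at $e$ and $d$. These are distinct in $k$, so $u=v$ and $vN=0$. Hence $u=v=0$.
- Suppose $\left(\begin{smallmatrix}u&1\\0&u\end{smallmatrix}\right)\in\operatorname{Lie}\Gamma$. Then $uNf+\partial_tf=0$. The coefficient of $t^d$ gives $uN=0$. The coefficient of $t^{d-1}$ then gives $d\cdot f_d=0$, a contradiction.
- Suppose $g\in\Gamma(k)$ has order $p$. Its Jordan form is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so $f(t+1)=f(t)$. The coefficient of $t^{d-1}$ again gives $d\cdot f_d=0$, a contradiction. ∎

The implication (2) ⇒ (3) is trivial. Condition (1) holds whenever $p=0$ or $p>12n$, and in the stable case it is just $p\nmid n$.

## 4. The motive

For $a\ge1$ and $b\ge0$, let $T_{a,b}\subset V_a\oplus V_b$ be the open set of pairs $(A,B)$ of coprime polynomials in $t$ with $\deg A=a$ and $\deg B\le b$.

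**Lemma.** $\{T_{a,b}\}=(\mathbb L-1)^2\,\mathbb L^{a+b}$.

*Proof.* We use induction on $a+b$. If $b=0$, then $B$ is a nonzero constant and $T_{a,0}\cong\mathbb G_m^2\times\mathbb A^a$.

Let $b\geq 1$. Then $T_{a,b}$ is the disjoint union of the closed subset $T_{a,b-1}$ and the open subset $T^\circ$ where $\deg B=b$. Cancelling one leading term gives an isomorphism
$$\begin{aligned}
\mathbb G_m\times T_{a,b-1}&\xrightarrow{\ \sim\ }T^\circ,&(c,A,R)&\mapsto(A,\;R+ct^{b-a}A),&&\text{if }a\le b,\\
\mathbb G_m\times T_{b,a-1}&\xrightarrow{\ \sim\ }T^\circ,&(c,B,R)&\mapsto(R+ct^{a-b}B,\;B),&&\text{if }a>b.
\end{aligned}$$
Indeed, these operations preserve coprimality, and $c$ is recovered as a ratio of the two leading coefficients, which is a unit on $T^\circ$. By induction,
$$\{T_{a,b}\}=\bigl(1+(\mathbb L-1)\bigr)(\mathbb L-1)^2\,\mathbb L^{a+b-1}.\qquad∎$$

**Proof of Theorem B for odd $n$.** A pair $(A,B)\in V$ has no common zero at $\infty$ exactly when either $\deg A=4n$, or $\deg A\le4n-1$ and $\deg B=6n$. Hence, for every $n$,
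$$\{U_{\mathrm{sf}}\}=\{T_{4n,6n}\}+\{T_{6n,4n-1}\}=(\mathbb L-1)^2(\mathbb L+1)\,\mathbb L^{10n-1}=\{\mathrm{GL}_2\}\,\mathbb L^{10n-2}.\tag{4.1}$$
Also $\{V\setminus0\}=\mathbb L^{10n+2}-1$. For odd $n$ we have $G\cong\mathrm{GL}_2$. By (K), dividing these two classes by $\{\mathrm{GL}_2\}$ gives the two formulas of Theorem B.

The inequalities follow by applying $\#_q$ to the open inclusions of Section 2. The expansion follows from
$$(1-q^{-1})^{-1}(1-q^{-2})^{-1}=1+q^{-1}+2q^{-2}+2q^{-3}+O(q^{-4}).\qquad∎$$

This completes the proof of the main theorems of [PS], as corrected above.

## 5. The condition on the characteristic is necessary

**Proof of (3) ⇒ (1).** Suppose that $p$ divides $12n-m$ with $m\in M$. Then $p\ge5$. We find a point of $U_*$ whose stabilizer in $G$ contains $\mu_p$, and so is not étale.

It suffices to find $(A,B)\in U_*$ with
$$A\in t^iK[t^p],\qquad B\in t^jK[t^p],\qquad 3i\equiv2j\pmod p.$$
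Indeed, there is then an integer $c$ with $4c\equiv i$ and $6c\equiv j$ modulo $p$. For $\zeta\in\mu_p$, the substitution $t\mapsto\zeta t$ followed by the central element $\zeta^{-c}\in\mathbb G_m\subset G$ fixes $(A,B)$. This homomorphism $\mu_p\to G$ is injective, because its composite to $\mathrm{PGL}_2$ is.

Every $m\in M$ other than $18$ and $20$ can be written as $3r+2s$ with $0\le r\le3$ and $0\le s\le5$. Take the following pairs.

| $m$ | $A$ | $B$ | choice of exponent |
|---|---|---|---|
| $3r+2s$ | $t^r$ | $t^{6n-s}$ | |
| $18$ | $t^3+t^{4n-3}$ | $t^j$ | $0\le j<p$ and $2j\equiv9 \pmod p$ |
| $20$ | $t^i$ | $t^5+t^{6n-5}$ | $0\le i<p$ and $3i\equiv10 \pmod p$ |

In the second row $p$ divides $2n-3$, and in the third it divides $3n-5$. So all these pairs lie in $V$ and have the required form.

The discriminant is nonzero in each case. In the first row, $A^3$ and $B^2$ are monomials of different degrees, since $m<12n$. In the other rows, exactly one of them is a monomial.

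Common zeros can occur only at $0$ and $\infty$, and at each of these points $\operatorname{ord}A\le3$ or $\operatorname{ord}B\le5$. So the pairs are minimal. For $m=0$ the pair is $(1,t^{6n})$, which is stable. ∎

In particular, for $5\le p\le19$ the stack $\mathcal W_{\min,n}$ is not Deligne–Mumford for any $n\ge2$. The stack $\mathcal W_{\min,2}$ of elliptic K3 surfaces is Deligne–Mumford exactly when $p=0$ or $p\ge23$. This agrees with Matsumoto's theorem that a K3 surface with rational double points and a nontrivial $\mu_p$-action exists exactly for $p\le19$ [Ma, Theorem 8.2]. Monomial examples of this kind go back, in characteristic zero, to Kondō [Ko].

## 6. The motive for even $n$

Put $H=\mathrm{PGL}_2$, so that $\{\mathrm{GL}_2\}=(\mathbb L-1)\{H\}$. In this section only, we use Bergh's theorem that $\{BH\}=\{H\}^{-1}$ when $p\ne2$ [Be, Theorem A].

Call an $H$-variety $Z$ *good* if $\{[Z/H]\}=\{Z\}/\{H\}$. Bergh's theorem says that a point is good. Let $P_d=\mathbb P(V_d)$ be the space of effective divisors of degree $d$ on $\mathbb P^1$.

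**Step 1. If $Z$ is good, so is $Z\times P_d$.**

Twist the action of $\mathrm{GL}_2$ on $V_d$ by $\det^{-\lfloor d/2\rfloor}$. This does not change the action on $P_d$.

If $d$ is even, scalars now act trivially. So $[(Z\times P_d)/H]$ is the projectivization of a vector bundle of rank $d+1$ on $[Z/H]$. The complement of the zero section is a $\mathbb G_m$-torsor over it, so its class is $\{P_d\}\{[Z/H]\}$.

If $d$ is odd, scalars act with weight one. So
$$[(Z\times P_d)/H]=[(Z\times(V_d\setminus0))/\mathrm{GL}_2],$$
which has class $\{Z\}\{P_d\}/\{H\}$ by (K).

**Step 2. For $a,b\ge0$, the variety $Y_{a,b}\subset P_a\times P_b$ of pairs of disjoint divisors is good.**

We use the stratification by greatest common divisor, as in [FW, HP]. For $0\le d\le\min(a,b)$, consider the proper equivariant map
$$P_d\times P_{a-d}\times P_{b-d}\to P_a\times P_b,\qquad(D,D_1,D_2)\mapsto(D+D_1,\;D+D_2).$$
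Over the open set where the greatest common divisor has degree at most $d$, its source is $P_d\times Y_{a-d,b-d}$. There it is a monomorphism. Indeed, over any base, if $D_1$ and $D_2$ are disjoint then $D$ is the scheme-theoretic intersection of $D+D_1$ and $D+D_2$, and $D$ then determines $D_1$ and $D_2$.

A proper monomorphism is a closed immersion. We therefore get an equivariant decomposition into locally closed subvarieties,
$$P_a\times P_b=\bigsqcup_{d=0}^{\min(a,b)}P_d\times Y_{a-d,b-d}.$$
The left side is good by Step 1. The strata with $d\ge1$ are good by Step 1 and induction on $a+b$. By additivity of classes, the remaining stratum $Y_{a,b}$ is good.

**Proof of Theorem B for even $n$.** Put $Y=Y_{4n,6n}$. Taking divisors makes $U_{\mathrm{sf}}\to Y$ a $G$-equivariant $\mathbb G_m^2$-torsor. By (2.1), $[Y/G]=B\mathbb G_m\times[Y/H]$. Hence Step 2 and (4.1) give
$$\{\mathcal W_{\mathrm{sf},n}\}=(\mathbb L-1)^2\{[Y/G]\}=\frac{(\mathbb L-1)^2\{Y\}}{(\mathbb L-1)\{H\}}=\frac{\{U_{\mathrm{sf}}\}}{\{\mathrm{GL}_2\}}=\mathbb L^{10n-2}.$$

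Finally, $[V/G]$ is a vector bundle of rank $10n+2$ over $BG$, and $\{BG\}=\{B\mathbb G_m\}\{BH\}=\{\mathrm{GL}_2\}^{-1}$. Removing the zero section gives the second formula of Theorem B. The point counts follow as in Section 4. ∎

## References

- [AOV] D. Abramovich, M. Olsson, A. Vistoli, *Tame stacks in positive characteristic*, Ann. Inst. Fourier 58 (2008).
- [AV] A. Arsie, A. Vistoli, *Stacks of cyclic covers of projective spaces*, Compos. Math. 140 (2004).
- [BB] A. T. Benjamin, C. D. Bennett, *The probability of relatively prime polynomials*, Math. Mag. 80 (2007), 196–202.
- [Be] D. Bergh, *Motivic classes of some classifying stacks*, J. London Math. Soc. 93 (2016); arXiv:1409.5404.
- [CDI] S. Canning, A. Di Lorenzo, G. Inchiostro, *The integral Chow rings of moduli of Weierstrass fibrations*, arXiv:2204.05524.
- [De] P. Deligne, *Courbes elliptiques: formulaire (d'après J. Tate)*, in Lecture Notes in Math. 476, Springer, 1975.
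- [Ek] T. Ekedahl, *The Grothendieck group of algebraic stacks*, arXiv:0903.3143.
- [FW] B. Farb, J. Wolfson, *Topology and arithmetic of resultants, I*, New York J. Math. 22 (2016), and its corrigendum.
- [GIT] D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.
- [HP] C. Han, J.-Y. Park, *Arithmetic of the moduli of semistable elliptic surfaces*, arXiv:1607.03187; for general weights, arXiv:2002.00563.
- [Ko] S. Kondō, *Automorphisms of algebraic K3 surfaces which act trivially on Picard groups*, J. Math. Soc. Japan 44 (1992).
- [Ma] Y. Matsumoto, *On $\mu_n$-actions on K3 surfaces in positive characteristic*, arXiv:1710.07158.
- [Mi1] R. Miranda, *The moduli of Weierstrass fibrations over $\mathbb P^1$*, Math. Ann. 255 (1981).
- [Mi2] R. Miranda, *The Basic Theory of Elliptic Surfaces*, ETS Editrice, Pisa, 1989.
- [Ol] M. Olsson, *Algebraic Spaces and Stacks*, AMS Colloquium Publications 62, 2016.
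- [PS] J.-Y. Park, J. Schmitt, *Arithmetic geometry of the moduli stack of Weierstrass fibrations over $\mathbb P^1$*, arXiv:2107.12231.
- [PSp] J.-Y. Park, H. Spink, *Motive of the moduli stack of rational curves on a weighted projective stack*, arXiv:1909.01030.
- [Ro] M. Romagny, *Group actions on stacks and applications*, Michigan Math. J. 53 (2005).
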